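\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Greedy}{\textnormal{\textsf{Greedy}}}
\newcommand{\Auction}{\textnormal{\textsf{Auction}}}

\title{A Greedy EPTAS for Budgeted Matroid Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{budgeted matroid independent set} problem asks for a most profitable independent set of a matroid among those whose cost fits a given budget. Doron-Arad, Kulik and Shachnai proved that it has an efficient polynomial-time approximation scheme (EPTAS). The known schemes rely on linear programming or on weighted matroid intersection.

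We give a short proof whose only algorithmic tool is the matroid greedy algorithm. It has two steps. A single swap shows that the elements of high profit can be taken from a greedily chosen set of size $O(\eps^{-4})$. The other elements are found by raising prices, one element at a time, until the greedy solution fits the budget. The running time is $2^{O(\eps^{-1}\log\frac1\eps)}$ times a polynomial in the input size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the \emph{budgeted matroid independent set (BMI)} problem is a tuple $\cK=(E,\cI,c,p,\beta)$. Here $(E,\cI)$ is a matroid, accessed through a membership oracle, $c$ and $p$ assign non-negative \emph{costs} and \emph{profits} to the elements, and $\beta\ge0$ is a \emph{budget}. A set $S\in\cI$ of total cost at most $\beta$ is a \emph{solution}, and $\OPT(\cK)$ is the largest total profit of a solution. We write $|\cK|$ for the encoding length of the instance.

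BMI contains the knapsack problem, so it is NP-hard. A \emph{polynomial-time approximation scheme} (PTAS) finds, for each fixed $\eps>0$, a solution of profit at least $(1-\eps)\OPT(\cK)$ in polynomial time. The scheme is \emph{efficient} (an EPTAS) if its running time is $f(1/\eps)\cdot\poly(|\cK|)$ for some function $f$, and is an FPTAS if $f$ is a polynomial. Knapsack has an FPTAS~\cite{IK75}, but BMI does not~\cite{DKS24}. A PTAS for BMI follows from the work of Grandoni and Zenklusen~\cite{GZ10}, and from that of Berger et al.~\cite{BBGS11}.

The first EPTAS is due to Doron-Arad, Kulik and Shachnai~\cite{DKS23}, and runs in time $2^{O(\eps^{-2}\log\frac1\eps)}\cdot\poly(|\cK|)$. It guesses the elements of high profit within a \emph{representative set} of size $\eps^{-O(1/\eps)}$. The analysis finds a ``profit gap'' in an optimal solution and replaces the high-profit elements above the gap. The guess is completed by a linear program over the matroid polytope, which is solved by the ellipsoid method and rounded using a theorem of~\cite{GZ10}. The same authors extended the scheme to matchings and matroid intersection~\cite{DKS23b}. The extension keeps the profit gap, and uses the Lagrangian patching algorithm of~\cite{BBGS11} in place of the linear program.

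Recently, Doron-Arad, Shachnai and Shmerler~\cite{DSS26} gave a different EPTAS, which generalizes a spanning tree algorithm of Hassin and Levin~\cite{HL04}. It runs in time $2^{O(\eps^{-1}\log\frac1\eps)}\cdot\poly(|\cK|)$ and also handles bases and covering constraints. It uses weighted matroid intersection, parametric search for an optimal Lagrange multiplier, and an exchange theorem that connects the optimal common bases.

We prove the theorem of~\cite{DKS23}, with the better running time of~\cite{DSS26}, using only textbook facts about span, contraction and the greedy algorithm.

\begin{theorem}
\label{thm:main}
For every BMI instance $\cK$ and every $0<\eps<\frac12$, a solution of profit at least $(1-\eps)\cdot\OPT(\cK)$ can be computed deterministically in time $2^{O(\eps^{-1}\log\frac1\eps)}\cdot\poly(|\cK|)$.
\end{theorem}

\noindent{\bf Main Technique.}
The outline is that of~\cite{DKS23}: keep a few cheap independent elements from each profit class, enumerate over them, and complete each guess with elements of low profit. Our contribution is a direct argument for each half of this outline.

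For the first half, we move the high-profit elements of an optimal solution into the representative set one at a time, and allow each move to push out one more element, of profit $O(\eps^2\OPT)$. There are $O(1/\eps)$ moves, so the total loss is small and no profit gap is needed. The fact that a truncated greedy basis contains a cheap replacement is known~\cite{DKS23}; see~\cite{HW23} for a generalization. Profit classes of equal width go back to~\cite{IK75} and are also used in~\cite{DSS26}.

For the second half, we need to approximate the optimum up to twice the largest profit. This guarantee is known~\cite{BBGS11,GZ10}, and the idea of crossing the budget by a single exchange between Lagrangian optima appears in work of Ravi and Goemans~\cite{RG96}. We obtain the guarantee by raising the prices of the elements in cyclic order, in fixed steps, in the spirit of the ascending auction of Kelso and Crawford~\cite{KC82}. A step removes at most one element from the greedy solution. So there is no optimal multiplier to compute, and there are no solutions to patch.

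\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} lists the matroid facts that we use. Section~\ref{sec:alg} describes the scheme and proves Theorem~\ref{thm:main}, assuming the guarantee of the subroutine \Auction. That guarantee is proved in Section~\ref{sec:auction}. Section~\ref{sec:discussion} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

We abbreviate $A\cup\{e\}$ to $A+e$, $A\setminus\{e\}$ to $A-e$, and $\sum_{e\in A}f(e)$ to $f(A)$. Numbers in the input are rational, and an oracle query counts as one step.

\subsection{Matroids}

A \emph{matroid} $(E,\cI)$ consists of a finite set $E$ and a non-empty family $\cI$ of \emph{independent} subsets of $E$. The family is closed under taking subsets and has the \emph{exchange property}: if $A,B\in\cI$ and $|B|<|A|$, then $B+e\in\cI$ for some $e\in A\setminus B$. For $A\subseteq E$, let $\rank(A)$ be the largest size of an independent subset of $A$, and let $\spn(A)=\{e\in E \mid \rank(A+e)=\rank(A)\}$. Thus, for $T\in\cI$, we have $e\notin\spn(T)$ exactly when $e\notin T$ and $T+e\in\cI$. The following facts are standard~\cite[Chapter~39]{Sch03}.

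\begin{lemma}
\label{lem:basic}
Let $(E,\cI)$ be a matroid.
\begin{enumerate}
\item If $A\subseteq\spn(B)$, then $\spn(A)\subseteq\spn(B)$ and $\rank(A)\le\rank(B)$.
\item If $F\in\cI$ and $L\subseteq E\setminus F$, then $(L,\{A\subseteq L\mid A\cup F\in\cI\})$ is a matroid.
\end{enumerate}
\end{lemma}

\subsection{The greedy algorithm}

A \emph{greedy scan} of a list of distinct elements goes through the list and selects an element whenever the selected set stays independent. At any moment, the selected elements form an independent set with the same span as the elements scanned so far. This gives the next observation.

\begin{observation}
\label{obs:scan}
Let $P$ be the set of elements preceding $e$ in the list. A greedy scan selects exactly $\rank(P)$ elements before reaching $e$, and it selects $e$ if and only if $e\notin\spn(P)$.
\end{observation}

For weights $w:E\to\mathbb{R}$, list the elements of positive weight by non-increasing weight, breaking ties by a fixed order on $E$. Let $\Greedy(w)$ be the set selected by a greedy scan of this list. By the Rado--Edmonds theorem~\cite[Section~40.1]{Sch03}, $\Greedy(w)$ has maximum weight among all independent sets.

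\section{The Algorithm}
\label{sec:alg}

The scheme uses the following subroutine both to estimate the optimum and to add elements of low profit. We prove the lemma in Section~\ref{sec:auction}.

\begin{lemma}
\label{lem:auction}
Let $\cK$ be a BMI instance whose largest profit is $\gamma$ (with $\gamma=0$ if $E=\emptyset$). Then $\Auction(\cK)$ returns, in time $\poly(|\cK|)$, a solution of profit at least $\OPT(\cK)-2\gamma$.
\end{lemma}

Fix an instance $\cK=(E,\cI,c,p,\beta)$ and $0<\eps<\frac12$. Write $\OPT=\OPT(\cK)$ and $k=\lceil 12/\eps\rceil$. Delete every element $e$ for which $\{e\}$ is not a solution, so that the largest profit $\gamma$ is at most $\OPT$. We may assume $\gamma>0$, since otherwise $\emptyset$ is optimal. By Lemma~\ref{lem:auction}, the number $\alpha=p(\Auction(\cK))+2\gamma$ lies between $\OPT$ and $3\cdot\OPT$. Multiply all profits by $k^2/\alpha$. From now on,
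\begin{equation}
\label{eq:scale}
k^2/3\;\le\;\OPT\;\le\;k^2.
\end{equation}
Let $H=\{e\in E\mid p(e)>k\}$ be the set of \emph{profitable} elements. By~\eqref{eq:scale}, a solution has fewer than $k$ profitable elements, and fewer than $k^2$ elements of profit greater than $1$.

Partition $H$ into the \emph{profit classes}
\[
C_j=\{e\in E\mid j-1<p(e)\le j\},\qquad j=k+1,\dots,k^2.
\]
List each class by non-decreasing cost, scan it greedily, and keep the first $k^2$ selected elements (or all of them, if there are fewer). The \emph{representative set} $R\subseteq H$ consists of the elements kept from all classes, so $|R|\le k^4$.

\begin{lemma}
\label{lem:swap}
For every solution $S$ and every $a\in S\cap H$, there are $b\in R$ and a solution $S'\subseteq S-a+b$ with $p(S')\ge p(S)-2$.
\end{lemma}

\begin{proof}
Let $T=\{e\in S-a\mid p(e)>1\}$, so $|T|<k^2$. Let $b$ be the first element outside $\spn(T)$ in the list of the class of $a$. Since $T+a\subseteq S$ is independent, $a$ itself is outside $\spn(T)$. Hence $b$ exists, $c(b)\le c(a)$, and $p(b)>p(a)-1$.

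The set $P$ of elements preceding $b$ in the list is contained in $\spn(T)$. By Lemma~\ref{lem:basic}, $b\notin\spn(P)$ and $\rank(P)\le|T|<k^2$. So $b\in R$ by Observation~\ref{obs:scan}.

As $b\notin T$ and $p(b)>1$, we have $b\notin S-a$. Thus the set $U=S-a+b$ has $|S|$ elements, cost at most $\beta$, and profit greater than $p(S)-1$. By the exchange property, the independent set $T+b$ can be extended by elements of $S-a$ to an independent set $S'\subseteq U$ with $|S'|\ge|S-a|=|U|-1$. So $S'$ is a solution that misses at most one element of $U$. Such an element lies in $(S-a)\setminus T$, and therefore has profit at most $1$.
\end{proof}

\begin{corollary}
\label{cor:rep}
Some solution $S$ satisfies $S\cap H\subseteq R$ and $p(S)\ge\OPT-2k$.
\end{corollary}

\begin{proof}
Start from an optimal solution. As long as the current solution contains some $a\in H\setminus R$, apply Lemma~\ref{lem:swap} to $a$. This removes $a$ and adds no element outside $R$. Hence there are fewer than $k$ applications, and each loses at most $2$.
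\end{proof}

For a solution $F\subseteq H$, define the \emph{residual instance}
\[
\cK_F=\big(E\setminus H,\ \{A\subseteq E\setminus H\mid A\cup F\in\cI\},\ c,\ p,\ \beta-c(F)\big).
\]
By Lemma~\ref{lem:basic} this is a BMI instance, and its profits are at most $k$. A set $A\subseteq E\setminus H$ is a solution of $\cK_F$ if and only if $A\cup F$ is a solution of $\cK$. Algorithm~\ref{alg:eptas} gives the full scheme.

\begin{algorithm}[ht]
\caption{$\textsf{EPTAS}(\cK,\eps)$}
\label{alg:eptas}
Scale the profits so that \eqref{eq:scale} holds, and construct $R$\;
\ForEach{\textnormal{solution $F\subseteq R$ with $|F|<k$}}{
  $A_F\leftarrow F\cup\Auction(\cK_F)$\;
}
\Return a set $A_F$ of largest profit\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every set $A_F$ is a solution of $\cK$. Let $S$ be as in Corollary~\ref{cor:rep}. The loop considers $F=S\cap H$, and $S\setminus H$ is a solution of $\cK_F$ for this $F$. By Lemma~\ref{lem:auction},
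\[
p(A_F)\;\ge\;p(F)+p(S\setminus H)-2k\;\ge\;\OPT-4k\;\ge\;(1-\eps)\cdot\OPT.
\]
The last inequality holds because $4k\le\eps k^2/3\le\eps\cdot\OPT$, by the choice of $k$ and~\eqref{eq:scale}.

There are at most $(k^4+1)^k=2^{O(\eps^{-1}\log\frac1\eps)}$ sets $F$ to try. Each of them, as well as the first line of the algorithm, takes time polynomial in $|\cK|$ and $k$.
\end{proof}

\section{Correctness of \Auction}
\label{sec:auction}

The subroutine is given in Algorithm~\ref{alg:auction}. It maintains a weight $w(e)$ for each element, which can be viewed as the profit of $e$ minus its current price. As in Lemma~\ref{lem:auction}, $\gamma$ is the largest profit in the input of the subroutine.

\begin{algorithm}[ht]
\caption{$\Auction(\cK=(E,\cI,c,p,\beta))$}
\label{alg:auction}
\lIf{$\beta=0$}{delete the elements of positive cost and \Return $\Greedy(p)$}
$w\leftarrow p$\;
\While{$c(\Greedy(w))>\beta$}{
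  let $e$ be the next element of $E$ in a fixed cyclic order\;
  $w(e)\leftarrow w(e)-\gamma\cdot c(e)/\beta$\;
}
\Return $\Greedy(w)$\;
\end{algorithm}

The following is the familiar substitutes property of the greedy algorithm.

\begin{observation}
\label{obs:subst}
If $w'(e)\le w(e)$ and $w'$ equals $w$ on $E-e$, then $\Greedy(w)-e\subseteq\Greedy(w')$.
\end{observation}

\begin{proof}
An element of $\Greedy(w)-e$ keeps its positive weight and gains no new predecessor in the list. By Observation~\ref{obs:scan}, it is still selected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
If $\beta=0$, or if the loop makes no iterations, the output is an optimal solution by the optimality of $\Greedy(p)$. Assume otherwise. Let $n=|E|$, and let $O$ be an optimal solution.

Suppose that $s$ iterations have been completed and that $X=\Greedy(w)$ has cost greater than $\beta$. Let $t=\lfloor s/n\rfloor$. Every weight has been updated $t$ or $t+1$ times, so
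\[
p(e)-(t+1)\gamma\cdot\frac{c(e)}{\beta}\;\le\;w(e)\;\le\;p(e)-t\gamma\cdot\frac{c(e)}{\beta}
\qquad\text{for all } e\in E.
\]
Since $c(X)>\beta\ge c(O)$ and $X$ has maximum weight, it follows that
\begin{equation}
\label{eq:key}
p(X)-t\gamma\;\ge\;w(X)\;\ge\;w(O)\;\ge\;\OPT(\cK)-(t+1)\gamma.
\end{equation}

The set $X$ is non-empty and its elements have positive weights. So the first inequality in~\eqref{eq:key} gives $0<w(X)\le(n-t)\gamma$, and hence $t<n$. The loop therefore stops after at most $n^2$ iterations, and the output is a solution. Every weight has the form $p(e)-i\gamma c(e)/\beta$ for an integer $0\le i\le n$, so the running time is polynomial.

Finally, let $X$ be the greedy set at the start of the last iteration, and let $e$ be the element updated in that iteration. By~\eqref{eq:key}, $p(X)\ge\OPT(\cK)-\gamma$. By Observation~\ref{obs:subst}, the output contains $X-e$, so its profit is at least $\OPT(\cK)-2\gamma$.
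\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that an EPTAS for BMI can be built from greedy scans alone. Both halves of the proof come from Observation~\ref{obs:scan}. It places a cheap replacement in $R$, and it shows that raising one price evicts at most one element.

The scheme can also be made to use few oracle queries. Let $X_s$ be the greedy set after $s$ weight updates in \Auction, with the updates continued up to $s=n^2$ regardless of the loop's test. The weights after $s$ updates can be written down directly. The proof of Lemma~\ref{lem:auction} shows that $X_{n^2}$ fits the budget, and that $X_{s+1}$ has the promised profit whenever $c(X_s)>\beta\ge c(X_{s+1})$. If $X_0$ exceeds the budget, bisection finds such an $s$ with $O(\log n)$ scans. The whole scheme then makes $2^{O(\eps^{-1}\log\frac1\eps)}\cdot n\log n$ queries.

Lemma~\ref{lem:swap} may discard an element. For this reason, our proof does not cover the variants in~\cite{DSS26} that require a basis or impose a covering constraint. It would be interesting to know whether greedy scans suffice for these as well.

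\end{document}
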